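\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\res}[1]{{\downarrow_{#1}}}
\newcommand{\ind}[1]{{\uparrow^{#1}}}

\title{Algebraic Modules, Wild Blocks and Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

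\begin{document}
\maketitle

\noindent A module for a finite group is algebraic if its tensor powers have only finitely many indecomposable summands, up to isomorphism. We prove that every non-periodic component of the stable Auslander--Reiten quiver of a wild block contains at most one algebraic module, and that this module lies at the end. Craven proved this for components of complexity at least $3$. We also show that both directions of his conjecture relating algebraicity and periodicity for $C_p\times C_p$ are false, for every odd prime $p$.

\section{Introduction}

Let $K$ be a field of characteristic $p$ and let $G$ be a finite group. A finite-dimensional $KG$-module $M$ is \emph{algebraic}, in the sense of Alperin \cite{alperin}, if only finitely many isomorphism types of indecomposable module occur as summands of the $M^{\otimes n}$. In \cite{craven}, Craven showed that a component of the stable Auslander--Reiten quiver $\Gamma_s(KG)$ of complexity at least $3$ carries at most one algebraic module, necessarily at its end. His method is to restrict to a subgroup on which the almost-split sequences split and the modules remain non-periodic.

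In complexity $2$ such a subgroup need not exist, and for $C_p\times C_p$ it never does. Craven left open whether uniqueness holds for all non-periodic components of wild blocks. He proved it for dihedral $2$-groups \cite{cravendihedral}, and later showed that, for odd $p$ and non-cyclic Sylow $p$-subgroups, a module of dimension prime to $p$ in the second row of its component is non-algebraic \cite{cravensimple}. Our first theorem answers the question in full.

\begin{thma}\label{main}
Let $K$ be algebraically closed, and let $\Gamma$ be a non-periodic component of $\Gamma_s(KG)$ of tree class $A_\infty$; for example, any non-periodic component of a wild block. Then at most one module on $\Gamma$ is algebraic, and if there is one then it lies at the end of $\Gamma$.
\end{thma}

For odd $p$, a block with non-periodic indecomposable non-projective modules is wild, so no hypothesis on the block is needed.

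\begin{cora}
If $K$ is algebraically closed and $p$ is odd, then the conclusion of Theorem \ref{main} holds for every non-periodic component of $\Gamma_s(KG)$.
\end{cora}

Neither hypothesis of Theorem \ref{main} can be dropped. For the alternating group $A_4$ and $p=2$, the two non-trivial $1$-dimensional modules are algebraic and non-periodic, and occur in the middle of the same almost-split sequence. For $G=(C_5\rtimes C_4)\times C_5$ and $p=5$, with $C_4$ acting faithfully, the permutation module $M$ on the cosets of $C_5\rtimes C_4$ is periodic and lies in a wild block, and $M$ and $\Omega^2(M)$ are distinct algebraic modules on one component. We do not attempt to list the exceptions in tame blocks.

Craven also conjectured that, over a finite field, an absolutely indecomposable module for $C_p\times C_p$ of dimension divisible by $p$ is algebraic if and only if it is periodic \cite[Conjecture E]{craven}. The conjecture is restated for arbitrary fields and odd $p$ in \cite{cravensimple}. It holds for non-projective modules when $p=2$ (see \cite{cravendihedral}), and was verified in \cite{craven} for modules of dimensions $3$ and $6$ over $\F_3$. Our second theorem disposes of all odd primes.

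\begin{thma}\label{conj}
Let $p$ be odd, let $K$ be any field of characteristic $p$, and let $E=C_p\times C_p$. There are absolutely indecomposable, non-projective $KE$-modules $P$ and $Q$, defined over $\F_p$ and of dimension divisible by $p$, such that
\begin{enumerate}
\item $P$ is periodic and is not algebraic;
\item $Q$ is algebraic and is not periodic.
\end{enumerate}
Moreover $\dim P\leq 3p^2$, and $P^{\otimes n}$ has an indecomposable summand of dimension greater than $n$ for every $n\geq1$.
\end{thma}

At the end of \cite{craven} it is asked whether any group has a periodic, non-algebraic module in odd characteristic. This too is now answered.

\begin{cora}\label{exist}
Let $p$ be odd. There is a periodic, non-algebraic, indecomposable $KG$-module if and only if the Sylow $p$-subgroups of $G$ are not cyclic.
\end{cora}

Section \ref{sec:prelim} collects the preliminary results, and Section \ref{sec:maps} gives two constraints on maps between algebraic modules. These are used in Section \ref{sec:elem} to prove Theorem \ref{main} for elementary abelian groups, and the general case follows in Section \ref{sec:general}. The last two sections construct $P$ and $Q$, and are independent of Sections \ref{sec:maps}--\ref{sec:general}.

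\section{Preliminaries}\label{sec:prelim}

The class of algebraic modules is closed under direct sums, summands, tensor products, duals, restriction and inflation, and projective summands may be ignored. We work in the stable module category and write $X[n]=\Omega^{-n}(X)$. An element of $\tExt^n(X,Y)$ is a map $X[-n]\to Y$; we call it a map from $X$ to $Y$ of \emph{degree} $n$, and use one symbol for a map and its shifts. Almost-split sequences become Auslander--Reiten triangles
\[Y[-2]\to Y'\to Y\xrightarrow{\ \alpha\ }Y[-1],\]
in which $\alpha\phi=0$ exactly when $\phi$ is not a split epimorphism.

For vertices, Green correspondence and complexity we refer to \cite{benson1,benson2}. In particular, a non-projective indecomposable module is periodic if and only if it has complexity $1$, and the complexity of a module is attained on some elementary abelian subgroup \cite{alperinevens}. We also need the following results.

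\begin{thm}\label{quoted}\leavevmode
\begin{enumerate}
\item \textup{(Craven \cite[Theorem B]{craven})} If $M$ is a non-periodic algebraic module, then $M[i]$ is non-algebraic for all $i\neq0$.
\item \textup{(Erdmann \cite{erdmann})} Over an algebraically closed field, every component of the stable Auslander--Reiten quiver of a wild block has tree class $A_\infty$.
\item \textup{(Burry--Carlson--Puig; see \cite[Section 3.12]{benson1})} Let $X$ be an indecomposable $KG$-module and $D$ a $p$-subgroup. If $X\res{N_G(D)}$ has an indecomposable summand with vertex $D$, then $X$ has vertex $D$ and this summand is its Green correspondent. In particular, a decomposition of $X\res{N_G(D)}$ has at most one summand with vertex $D$.
\item \textup{(Carlson \cite{carlson}; see also \cite[Section 5.9]{benson2})} If $p$ is odd, $\zeta\in H^{2n}(G,K)$ is non-zero with $n>0$, and $L$ is the cone of $\zeta:K[-2n]\to K$, then $\zeta\cdot\id_L=0$.
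\end{enumerate}
\end{thm}

For the rest of this section $E$ is an elementary abelian $p$-group. Let $R\subseteq H^*(E,K)$ be the polynomial ring generated by the Bocksteins of the homomorphisms $E\to\F_p$. Each $\tExt^*(X,Y)$ is a graded $R$-module whose part of non-negative degree is finitely generated, and composition and tensor product are $R$-bilinear. The complexity of $X$ is the dimension of $R/I_X$, where $I_X$ is the annihilator of $\id_X$. Since $X$ is a summand of $X\otimes X^*\otimes X$, we have $I_X=I_{X^*}$.

Given a multiplicatively closed set $\mathcal S$ of homogeneous elements of $R$, we \emph{invert} $\mathcal S$ by keeping the same objects and replacing $\tExt^*(X,Y)$ by $\mathcal S^{-1}\tExt^*(X,Y)$. The result is again a symmetric monoidal category, and triangles still give long exact sequences. A module $X$ becomes zero exactly when $\mathcal S$ meets $I_X$, and a map becomes an isomorphism exactly when its cone becomes zero.

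For a subgroup $F$ of index $p$ in $E$, let $\zeta_F\in R$ be the Bockstein of a homomorphism with kernel $F$. Let $J_F$ be the augmentation ideal of $K[E/F]$. It has dimension $p-1$, and it is algebraic because it is inflated from a cyclic group.

\begin{lem}\label{roots}
There are maps $u_F:K\to J_F[1]$, $w_F:J_F\to K[1]$ and $\epsilon_F:K\to J_F\otimes J_F$ such that, up to non-zero scalars,
\[w_Fu_F=\zeta_F,\qquad u_F\otimes u_F=\zeta_F\epsilon_F,\qquad (w_F\otimes w_F)\epsilon_F=\zeta_F.\]
All three become isomorphisms when $\zeta_F$ is inverted, and $u_F$ and $w_F$ vanish on restriction to $F$. If $M$ has complexity at least $2$, then $M\res F$ is not projective.
\end{lem}
\begin{proof}
Let $u_F$ and $w_F$ be the classes of the exact sequences
\[0\to J_F\to K[E/F]\to K\to0,\qquad 0\to K\to K[E/F]\to J_F\to0,\]
which split over $F$. In the stable category of $E/F$ the maps $u_F$, $w_F$ and $\zeta_F$ are isomorphisms, so we can choose $\epsilon_F$ such that the identities hold there. They are identities in ordinary cohomology of degree $2$, so they inflate to $E$.

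The cones of $u_F$ and $w_F$ are shifts of $K[E/F]$, which is annihilated by $\zeta_F$. Hence these maps, and then also $\epsilon_F$, become isomorphisms when $\zeta_F$ is inverted. If $M\res F$ is projective then so is $K[E/F]\otimes M$. In that case $\zeta_F:M\to M[2]$ is an isomorphism, and $M$ has complexity at most $1$.
\end{proof}

The next lemma is a special case of the Mayer--Vietoris principle of Rickard \cite{rickard} and Balmer--Favi \cite{balmerfavi}.

\begin{lem}\label{patch}
Let $\sigma_1,\sigma_2\in R$ be homogeneous of degree $d$, with $R/(\sigma_1,\sigma_2)$ finite-dimensional.
\begin{enumerate}
\item A map that becomes an isomorphism on inverting $\sigma_1$, and also on inverting $\sigma_2$, is an isomorphism.
\item For $i=1,2$, let $\psi_i:X\to Y$ be a map defined after inverting $\sigma_i$. If $\psi_1=\psi_2$ after inverting $\sigma_1\sigma_2$, then both come from a single map $\psi:X\to Y$.
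\end{enumerate}
\end{lem}
\begin{proof}
In (i) the cone has complexity $0$. For (ii), write $\psi_i=g_i/\sigma_i^n$, with $n$ so large that $\sigma_2^ng_1=\sigma_1^ng_2$. Let $C$ be the cone of $(\sigma_2^n,-\sigma_1^n):K[-2dn]\to K[-dn]^{\oplus2}$. The map $(\sigma_1^n,\sigma_2^n):K[-dn]^{\oplus 2}\to K$ induces a map $C\to K$, which is an isomorphism by (i). As $(g_1,g_2)$ factors through $C\otimes X\cong X$, there is $\psi$ with $\sigma_i^n\psi=g_i$.
\end{proof}

\section{Maps between Algebraic Modules}\label{sec:maps}

Let $E$ be elementary abelian, and let $\p$ be a homogeneous prime of $R$ with $\dim R/\p\geq2$. The word \emph{locally} will mean after inverting all homogeneous elements outside $\p$. The classes $\zeta_F$ generate $R$, so two of them are algebraically independent modulo $\p$.

Write $f\equiv0$ if some tensor power of the map $f$ is locally zero, and $f\equiv g$ if $f-g\equiv0$. Because the tensor product is symmetric, the maps $f\equiv0$ are closed under addition. They are also closed under composing and tensoring with arbitrary locally defined maps. If $f^{\otimes n}\equiv0$, or if $rf\equiv0$ with $r\notin\p$ homogeneous, then $f\equiv0$.

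If $M$ is locally non-zero then so is $M\otimes M$, as $M$ is a summand of $M\otimes M^*\otimes M$. Hence $\id_M\not\equiv0$, and we obtain the following.
\begin{itemize}
\item[$(*)$] If $f$ is locally a split epimorphism onto a non-zero object followed by a split monomorphism, then $f\not\equiv0$.
\end{itemize}

\begin{prop}\label{key}
Let $A$ and $B$ be algebraic $KE$-modules.
\begin{enumerate}
\item Let $x,y\in R$ be homogeneous of the same degree and algebraically independent modulo $\p$. If $h,h':A\to B$ have degree $0$ and $xh\equiv yh'$, then $h\equiv0$.
\item Every map $f$ from $A$ to $B$ of negative degree satisfies $f\equiv0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $A$ and $B$ are algebraic, there is $n\geq1$ such that $\dim\sHom(A',B')\leq n$ for all indecomposable summands $A'$ and $B'$ of tensor powers of $A$ and $B$. For $0\leq i\leq n$ put $h_i=h^{\otimes(n-i)}\otimes h'^{\otimes i}$. Then $xh_i\equiv yh_{i+1}$, and so $y^ih_i\equiv x^ih_0$.

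Decompose $A^{\otimes n}$ and $B^{\otimes n}$, and let $\bar h_i$ be the component of $h_i$ between a fixed pair of indecomposable summands. There is a non-trivial $K$-linear relation $\sum_i c_i\bar h_i=0$. Multiplying by $y^n$ gives
\[\Bigl(\sum_i c_ix^iy^{n-i}\Bigr)\bar h_0\equiv0.\]
The coefficient is not in $\p$, so $\bar h_0\equiv0$. This holds for every component, so $h^{\otimes n}=h_0\equiv0$, proving (i).

For (ii), let $f$ have degree $-d$, and choose $x$ and $y$ of degree $2$ that are algebraically independent modulo $\p$. The maps $h=y^df^{\otimes2}$ and $h'=x^df^{\otimes2}$ have degree $0$, and $x^dh=y^dh'$. By (i) we have $h\equiv0$, so $f\equiv0$.
\end{proof}

\section{Components for Elementary Abelian Groups}\label{sec:elem}

In this section and the next, $K$ is algebraically closed. A non-periodic component $\Gamma$ of tree class $A_\infty$, for any finite group, is of the form $\Z A_\infty$. Given a module $X$ in its $l$th row, we can choose indecomposable modules $M_1,M_2,\dots$ with $M_l=X$ and Auslander--Reiten triangles
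\begin{equation}\label{mesh}
M_j[-1]\to M_{j-1}\oplus M_{j+1}\to M_j[1]\to M_j\qquad(j\geq1),
\end{equation}
where $M_0=0$. The modules $M_j[i]$, for $j\geq1$ and $i\in\Z$, are pairwise non-isomorphic. They make up $\Gamma\cup\Omega(\Gamma)$, the interlaced component of \cite{craven}. We write $M=M_1$. By Theorem \ref{quoted}(i) at most one $M[i]$ is algebraic, so Theorem \ref{main} amounts to saying that $X$ is non-algebraic when $l\geq2$.

Now let the group be an elementary abelian group $E$. Choose a minimal prime $\p$ over $I_M$ with $\dim R/\p\geq2$, and use the language of Section \ref{sec:maps}. For a module $Y$, let $\rho(Y)$ be the length of the localization of $\tExt^*(M,Y)$, as a graded module over the localization of $R$. This is finite because $\p$ is minimal over $I_M$. The function $\rho$ is additive on direct sums and is invariant under shifts and local isomorphisms, and $\rho(M)>0$.

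Suppose that $\zeta_F\notin\p$. As $M_j$ is indecomposable and non-periodic, the map $\zeta_F:M_j[-2]\to M_j$ is not a split epimorphism. Hence $\zeta_F$ annihilates the last map in \eqref{mesh}, and these triangles split locally. Together with Lemma \ref{roots} this gives
\begin{equation}\label{rank}
\rho(M_j)=j\rho(M),\qquad \rho(J_F\otimes M)=\rho(M).
\end{equation}

\begin{lem}\label{lift}
There is a map $\pi:X\to M[l-1]$ such that, whenever $\zeta_F\notin\p$, we have $w_F\otimes\id_M=\pi f_F$ for some map
\[f_F:J_F\otimes M[l-2]\to X.\]
For $l=2$ we may take $\pi$ to be the map in \eqref{mesh}. The map $f_F$ is locally a split monomorphism. There is also a map
\[g_F:J_F\otimes X\to M[2-l]\]
that is locally a split epimorphism.
\end{lem}
\begin{proof}
Put $Y_j=M_j[1-j]$. We construct maps $\pi_j:Y_j\to M$ and $e_j:Y_{j-1}[-2]\to Y_j$ with $\pi_je_j=0$, and with $e_j$ irreducible for $j\geq2$. Start with $\pi_1=\id_M$ and $e_1=0$. Given $e_j$, complete it to an Auslander--Reiten triangle
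\[Y_j[-2]\xrightarrow{(e_{j+1},e')}Y_{j+1}\oplus Y_{j-1}[-2]\xrightarrow{(d_j,e_j)}Y_j\to Y_j[-1],\]
and set $\pi_{j+1}=\pi_jd_j$. Then $\pi_{j+1}e_{j+1}=-\pi_je_je'=0$, as required.

We claim that $\omega=w_F\otimes\id_M:J_F\otimes M[-1]\to M$ factors through every $\pi_j$. Suppose that $\omega=\pi_jh$. The map $h$ is not a split epimorphism. For $j=1$ this is because $\omega$ vanishes on $F$ while $M\res F$ is not projective, and for $j\geq2$ it follows from \eqref{rank}. Therefore $h=d_jh'+e_jh''$ for some $h'$ and $h''$, and so $\omega=\pi_{j+1}h'$. Taking $j=l$ and shifting gives $\pi$ and $f_F$. Since $\omega$ is a local isomorphism, $f_F$ is locally a split monomorphism.

The same argument applies to the modules $M_j^*$, with the same prime $\p$. Dualizing the resulting map gives a local split epimorphism $X\to J_F^*\otimes M[2-l]$. To obtain $g_F$, tensor with $J_F$ and apply the evaluation map $J_F\otimes J_F^*\to K$, which splits because $p\nmid\dim J_F$.
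\end{proof}

\begin{prop}\label{elem}
Theorem \ref{main} holds for elementary abelian $p$-groups.
\end{prop}
\begin{proof}
Suppose that $X=M_l$ is algebraic and $l\geq2$. Choose $F$ and $F'$ such that $\zeta=\zeta_F$ and $\zeta'=\zeta_{F'}$ are algebraically independent modulo $\p$. We drop the subscript $F$, and replace the subscript $F'$ by a prime.

If $l\geq3$, consider the composite
\[J\otimes J\otimes X[2l-4]\xrightarrow{\id\otimes g}J\otimes M[l-2]\xrightarrow{\ f\ }X.\]
It is a map of negative degree between algebraic modules, so Proposition \ref{key}(ii) contradicts $(*)$.

Hence $l=2$, and we have an Auslander--Reiten triangle $M[-1]\xrightarrow{\iota}X\xrightarrow{\pi}M[1]\to M$. Let
\[v:J\otimes J'\otimes M[-1]\to J\otimes M,\qquad v':J\otimes J'\otimes M[-1]\to J'\otimes M\]
be induced by $w'$ and $w$ respectively. Both $\pi fv$ and $\pi f'v'$ equal $w\otimes w'\otimes\id_M$ up to sign, so after changing the sign of $v'$ if necessary they are equal. Thus
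\begin{equation}\label{kappa}
fv-f'v'=\iota\kappa
\end{equation}
for some $\kappa:J\otimes J'\otimes M[-1]\to M[-1]$.

We claim that $\kappa$ is not a split epimorphism. Suppose that $\sigma$ is a section. The maps $v\sigma$ and $v'\sigma$ vanish on $F'$ and $F$ respectively, so by Lemma \ref{roots} they are not split monomorphisms. Hence $v\sigma=\phi\iota$ and $v'\sigma=\phi'\iota$ for some $\phi$ and $\phi'$, and \eqref{kappa} gives $\iota=(f\phi-f'\phi')\iota$. By \eqref{rank}, $X$ is a summand of neither $J\otimes M$ nor $J'\otimes M$, so $f\phi$ and $f'\phi'$ lie in the radical of the local ring of endomorphisms of $X$. This forces $\iota=0$, which is absurd.

It follows that $\kappa=\pi\lambda$ for some $\lambda:J\otimes J'\otimes M[1]\to X$. The composite $\lambda(\id\otimes g)$ has degree $-1$ as a map between the algebraic modules $J\otimes J'\otimes J\otimes X$ and $X$. By Proposition \ref{key}(ii) it is $\equiv0$. Since $g$ is locally a split epimorphism, $\lambda\equiv0$ and so $\kappa\equiv0$. Now \eqref{kappa} gives $fv\equiv f'v'$, and hence $(fv)^{\otimes2}\equiv(f'v')^{\otimes2}$.

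Precompose the last relation with $\epsilon\otimes\epsilon'\otimes g\otimes g$, reordering tensor factors as necessary. By the third identity of Lemma \ref{roots} we obtain $\zeta'h\equiv c\,\zeta h'$, where $c$ is a non-zero scalar and
\[h=(f\otimes f)(\epsilon\otimes g\otimes g),\qquad h'=(f'\otimes f')(\epsilon'\otimes g\otimes g).\]
These are maps of degree $0$ from $(J\otimes X)^{\otimes2}$ to $X^{\otimes2}$, so $h\equiv0$ by Proposition \ref{key}(i). But locally $h$ is a split epimorphism onto $(J\otimes M)^{\otimes2}$ followed by a split monomorphism. This contradicts $(*)$.
\end{proof}

\section{Components for Arbitrary Groups}\label{sec:general}

As in \cite{craven}, we restrict the whole component to a subgroup and follow the summands from row to row. The difference is that the triangles need no longer split, and the next lemma takes the place of splitting. Restrictions of almost-split sequences are well studied (see for example \cite{uno}), and we claim no novelty for the lemma.

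\begin{lem}\label{restrict}
Let $E$ be a $p$-subgroup of $G$, and let $Y$ be a non-projective indecomposable $KG$-module that is not projective relative to any proper subgroup of $E$. The restriction to $E$ of the Auslander--Reiten triangle ending in $Y$ is a direct sum of Auslander--Reiten triangles and split triangles.
\end{lem}
\begin{proof}
Let $\alpha:Y\to Y[-1]$ be the connecting map. Let $L$ be an indecomposable $KE$-module, and let $\phi:L\to Y\res E$ be a homomorphism that is not a split monomorphism. We claim that $\alpha\phi=0$.

If not, then the adjoint map $L\ind G\to Y$ is a split epimorphism, so $\id_Y=\Tr_E^G(\phi\psi)$ for some $\psi:Y\res E\to L$. Then $E$ is a vertex of $Y$, and so the Brauer quotient
\[\End_{KE}(Y)\Big/\sum_{F<E}\Tr_F^E\End_{KF}(Y)\]
is non-zero. By the Mackey formula, its identity is the sum of the $N_G(E)/E$-conjugates of the image of $\phi\psi$. This is impossible, since $\phi\psi$ lies in the radical of $\End_{KE}(Y)$.

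Write $Y\res E=\bigoplus Y_i$ stably, with each $Y_i$ indecomposable, and let $\alpha_{ij}:Y_i\to Y_j[-1]$ be the components of $\alpha$. By Auslander--Reiten duality, $\alpha_{ij}$ is a linear form on $\sHom(Y_j,Y_i)$, and by the claim it vanishes on non-isomorphisms. So it is zero unless $Y_i\cong Y_j$, in which case it is a scalar multiple of the Auslander--Reiten connecting map. Row and column operations now make the matrix $(\alpha_{ij})$ diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion about wild blocks is Theorem \ref{quoted}(ii). Use the notation of \eqref{mesh}, and suppose that $M_l$ is algebraic for some $l\geq2$. Choose an elementary abelian subgroup $E$ that is minimal subject to $M\res E$ having complexity at least $2$. If $F<E$, then by \eqref{mesh} every $M_j\res F$ has complexity at most $1$, so no $M_j$ is relatively $F$-projective. Hence Lemma \ref{restrict} applies to all the triangles \eqref{mesh}.

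\medskip\noindent\emph{Case 1: $E$ is not a Klein four group.} Then $KE$ is wild. Take a non-periodic summand of $M\res E$. Its component has tree class $A_\infty$, so we may write the modules of its interlaced component as $U_j[i]$, in the manner of \eqref{mesh}. Put $\langle j\rangle=t^{j-1}+t^{j-3}+\dots+t^{1-j}$. Define an additive function $\chi$ from $KE$-modules to $\Z[t^{\pm1}]$ by $\chi(U_j[i])=t^i\langle j\rangle$, with $\chi=0$ on all other indecomposable modules.

For any indecomposable $U$, the middle term of a triangle $U[-1]\to U'\to U[1]\to U$ that is either split or Auslander--Reiten satisfies $\chi(U')=(t+t^{-1})\chi(U)$. Therefore
\[\chi(M_{j-1}\res E)+\chi(M_{j+1}\res E)=(t+t^{-1})\chi(M_j\res E),\]
and so $\chi(M_l\res E)=\langle l\rangle\chi(M\res E)$. Since $\chi(M\res E)$ is non-zero with non-negative coefficients, at least two powers of $t$ occur in $\chi(M_l\res E)$. On the other hand, every summand of $M_l\res E$ is algebraic. By Proposition \ref{elem} and Theorem \ref{quoted}(i), at most one $U_j[i]$ is algebraic, and it has $j=1$. So at most one power of $t$ occurs, a contradiction.

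\medskip\noindent\emph{Case 2: $E$ is a Klein four group.} The non-periodic indecomposable $KE$-modules are the $K[i]$, with Auslander--Reiten triangles
\[K[i-1]\to K[i]\oplus K[i]\to K[i+1]\to K[i]\]
(see \cite[Chapter 4]{benson1}), and only $K$ itself is algebraic. Let $q_j$ be the sum of $i^2$ over the summands $K[i]$ of $M_j\res E$, counted with multiplicity. Let $d_j$ be the number of these summands for which the triangle given by Lemma \ref{restrict} is split. Then
\[q_{j-1}+q_{j+1}=2q_j+2d_j.\]
The sequence $(q_j)$ is thus convex and non-negative, with $q_0=q_l=0$. Hence $q_1=q_2=0$ and $d_1=0$. In other words, the triangle
\[M[-1]\to M_2\xrightarrow{\ \pi\ }M[1]\xrightarrow{\ \alpha\ }M\]
restricts to $E$ as the sum of $r\geq1$ copies of the Auslander--Reiten triangle ending in $K[1]$ and a triangle of periodic modules. We will show that this is incompatible with $M_2$ being indecomposable.

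The triangle does not split on $E$, so $M$ is relatively $E$-projective \cite[Proposition 4.12.10]{benson1}. Thus $M$ has vertex $E$. Its source is a non-periodic summand of $M\res E$, and so is trivial. Put $N=N_G(E)$ and write $M\res N=M'\oplus M''$, where $M'$ is the Green correspondent. Then $M'$ is a projective $K[N/E]$-module. The module $M''\res E$ has no trivial summand, so $\dim M'=r$.

Let $V=H^1(E,K)$ and $W=H^1(E,M')\cong V\otimes M'$. This is a projective $K[N/E]$-module of dimension $2r$, so all of its indecomposable summands have vertex $E$. Since $H^2(N/E,\Hom_K(W,M'))=0$, the inflation--restriction sequence gives $\mu\in\Ext^1_{KN}(W,M')$ restricting to the identity element of $\Ext^1_{KE}(W,M')=\Hom_K(W,W)$. Regard $\mu$ as a map $W\to M[1]$ of $KN$-modules.

As $W\res E$ is trivial and $M[1]\res E$ has no trivial summand, $\alpha\mu$ vanishes on $E$. Since $W$ is relatively $E$-projective, $\alpha\mu=0$. Hence $\mu=\pi\nu$ for some $\nu:W\to M_2\res N$.

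Over $E$, let $\nu_0:W\to K^{\oplus2r}$ be the component of $\nu$ in the trivial part of $M_2$. The component of $\mu$ in $K[1]^{\oplus r}$ factors through $\nu_0$. This component is injective on $\widehat H^0(E,-)$, by the choice of $\mu$ and because the projection $M\res E\to K^{\oplus r}$ is bijective on $M'$. So $\nu_0$ is bijective, and $\nu$ is a split monomorphism over $E$. As $W$ is relatively $E$-injective, $W$ is a summand of $M_2\res N$. By Theorem \ref{quoted}(iii), $W$ is indecomposable.

Finally, let $N_1$ be the preimage in $N$ of the subgroup of order $3$ in $\operatorname{Aut}(E)\cong S_3$. It contains $E$ and has index at most $2$ in $N$. By Green's indecomposability theorem, $M'\cong U\ind N$ for some $KN_1$-module $U$. But $V\res{N_1}$ is a sum of two $1$-dimensional modules, so $W\cong(V\res{N_1}\otimes U)\ind N$ is decomposable. This contradiction completes the proof.
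\end{proof}

\section{A Periodic Module that is not Algebraic}

From now on $p$ is odd, $K$ is any field of characteristic $p$, and $E=C_p\times C_p$. Then
\[H^*(E,K)=K[x,y]\otimes\Lambda(a,b),\]
where $x$ and $y$ are the Bocksteins of $a$ and $b$, and $R=K[x,y]$. Put $c=ab$, so that $c$ has degree $2$ and $c^2=0$. Let $P$ be the module without projective summands defined by the triangle
\[K[-2]\oplus K[-4]\xrightarrow{\ D\ }K\oplus K\xrightarrow{(e_1,e_2)}P\to K[-1]\oplus K[-3],\qquad D=\begin{pmatrix}x&0\\-c&x^2\end{pmatrix}.\]
Thus $xe_1=ce_2$ and $x^2e_2=0$. The module $P$ is defined over $\F_p$. As $\Omega(K)$ and $\Omega^3(K)$ have dimensions $p^2-1$ and $2p^2-1$, we have $\dim P\leq3p^2$.

\begin{lem}\label{Pbasic}
The module $P$ is absolutely indecomposable, $\Omega^2(P)\cong P$, and $p\mid\dim P$.
\end{lem}
\begin{proof}
On inverting $x$ the matrix $D$ becomes invertible, so $P$ becomes zero. By Lemma \ref{patch}(i), $y:P[-2]\to P$ is an isomorphism. The matrix $D$ is also invertible on restriction to $\ker b$, so $P$ is free over this subgroup and $p\mid\dim P$.

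Let $\mathcal O=K[z,\gamma]/(\gamma^2)$ be the degree $0$ part of $H^*(E,K)[y^{-1}]$, where $z=x/y$ and $\gamma=c/y$. Since $D$ acts injectively on $H^*(E,K)[y^{-1}]^{\oplus2}$, the long exact sequence gives
\[\widehat H^0(E,P)\cong(\mathcal Oe_1\oplus\mathcal Oe_2)/(ze_1-\gamma e_2,\ z^2e_2).\]
The ideal $\mathfrak m=(z,\gamma)$ acts nilpotently on this module. Its quotient by $\mathfrak m^2$ is the indecomposable string module with basis $e_1$, $e_2$, $\gamma e_1$, $ze_1=\gamma e_2$, $ze_2$. Hence $\widehat H^0(E,P)$ is an indecomposable $\mathcal O$-module. Every non-projective $KE$-module has non-zero $\widehat H^0$, so $P$ is indecomposable. The argument applies over every field.
\end{proof}

\begin{prop}\label{Pgrow}
For each $n\geq1$, some indecomposable summand of $P^{\otimes n}$ has dimension at least $n+1$.
\end{prop}
\begin{proof}
Let $K'$ be an algebraic closure of $K(t)$, and put $\zeta=x-tc\in H^2(E,K')$. Let $\iota:K'\to L$ be the map to the cone of $\zeta$. By Theorem \ref{quoted}(iv), $\zeta\cdot\id_L=0$. This has two consequences. Firstly, $x$ acts as $tc$ on $\widehat H^*(E,L)$. Secondly, $\iota\otimes\id_L$ has a retraction $m:L\otimes L\to L$, and $m(\iota\otimes\iota)=\iota$. Note also that $c\iota\neq0$, since the kernel of $H^2(E,K')\to H^2(E,L)$ is $K'\zeta$.

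We have $x\iota=c(t\iota)$ and $x^2\iota=t^2c^2\iota=0$. Hence there is a map $K'\otimes_KP\to L$ sending $e_1$ to $\iota$ and $e_2$ to $t\iota$. Taking its $n$th tensor power and applying $m$ repeatedly, we get a map $\varphi:K'\otimes_KP^{\otimes n}\to L$ such that the elements
\[h_i=e_1^{\otimes(n-i)}\otimes e_2^{\otimes i}\in\widehat H^0(E,P^{\otimes n})\qquad(0\leq i\leq n)\]
satisfy $\varphi h_i=t^i\iota$. They also satisfy $xh_i=ch_{i+1}$ for $i<n$.

Decompose $P^{\otimes n}$ into indecomposable summands over $K$. Since $c\varphi h_0\neq0$, there is a summand $P'$ for which the components $\bar h_i\in\widehat H^0(E,P')$ satisfy $c\varphi\bar h_0\neq0$. Now
\[c\varphi\bar h_{i+1}=x\varphi\bar h_i=t\,c\varphi\bar h_i,\]
so $c\varphi\bar h_i=t^ic\varphi\bar h_0$. As $t$ is transcendental over $K$, the elements $\bar h_0,\dots,\bar h_n$ are linearly independent over $K$. Hence $\dim P'\geq\dim\widehat H^0(E,P')\geq n+1$.
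\end{proof}

Lemma \ref{Pbasic} and Proposition \ref{Pgrow} prove all the statements about $P$ in Theorem \ref{conj}.

To deduce Corollary \ref{exist}, recall that a group with cyclic Sylow $p$-subgroups has only finitely many indecomposable modules, so all of its modules are algebraic. Otherwise $G$ contains a copy of $E$, since $p$ is odd. The non-projective summands of $P\ind G$ are permuted by $\Omega^2$, and so are periodic. They are not all algebraic, because $P$ is a summand of $P\ind G\res E$.

\section{An Algebraic Module that is not Periodic}

We keep the notation of the last section, and put
\[\sigma_1=x(x+y),\qquad\sigma_2=y(x-y),\qquad\Delta=\sigma_1\sigma_2.\]
As $p$ is odd, the four linear factors of $\Delta$ are the classes $\zeta_F$ of four distinct subgroups $F_1,\dots,F_4$. Let
\[A=\bigotimes_{i=1}^4J_{F_i},\qquad s=\bigotimes_{i=1}^4u_{F_i}:K[-4]\to A,\qquad w=\bigotimes_{i=1}^4w_{F_i}:A\to K[4].\]
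The module $A$ is algebraic. By Lemma \ref{roots}, $s$ becomes an isomorphism when $\Delta$ is inverted, $ws$ is a non-zero scalar multiple of $\Delta$, and $w$ vanishes on each $F_i$. Furthermore
\begin{equation}\label{square}
s\otimes s=\Delta\epsilon\qquad\text{for some }\epsilon:K\to A\otimes A.
\end{equation}
Define a module $B$ by the triangle
\[K[-4]\xrightarrow{(y,-x,-s)}K[-2]\oplus K[-2]\oplus A\xrightarrow{(\beta_1,\beta_2,j)}B\to K[-3],\]
so that $y\beta_1-x\beta_2=js$. Let $Z=S^{p-1}(B)$, which is a direct summand of $B^{\otimes(p-1)}$. We will find $Q$ as a summand of $Z$.

The construction is modelled on Atiyah's non-split self-extension of the structure sheaf of an elliptic curve \cite{atiyah}, here the double cover of the projective line branched at the zeros of $\Delta$. The proofs do not use this analogy.

\begin{lem}\label{nonsplit}
The map $j$ is not a split monomorphism.
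\end{lem}
\begin{proof}
Suppose that $r$ is a retraction. Then $ws=y\,wr\beta_1-x\,wr\beta_2$. Each $wr\beta_i$ lies in $H^6(E,K)$, so it is a cubic form in $x$ and $y$ plus a multiple of $c$. It restricts to zero on $F_1,\dots,F_4$, so the cubic form vanishes at four points of the projective line and is zero. Hence $ws$ is a multiple of $c$, whereas it is a non-zero scalar multiple of $\Delta$.
\end{proof}

\begin{prop}\label{split}
There is a map $\psi:Z\to B\otimes Z$ such that
\[(\psi,\ j\otimes\id_Z):Z\oplus(A\otimes Z)\to B\otimes Z\]
is an isomorphism in the stable category.
\end{prop}
\begin{proof}
Let $\mathcal T_i$ be the category obtained by inverting $\sigma_i$, and let $\mathcal T_{12}$ be that obtained by inverting $\Delta$. Put $b_1=\beta_1/x$ in $\mathcal T_1$ and $b_2=\beta_2/y$ in $\mathcal T_2$. By the definition of $B$, the map $(b_i,j):K\oplus A\to B$ is an isomorphism in $\mathcal T_i$. In $\mathcal T_{12}$ we have
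\begin{equation}\label{cocycle}
b_1-b_2=\theta js,\qquad\text{where }\theta=1/(xy).
\end{equation}
We will find maps $\phi_i:Z\to A\otimes Z$ in $\mathcal T_i$ such that
\begin{equation}\label{goal}
\phi_1-\phi_2=\theta s\otimes\id_Z\qquad\text{in }\mathcal T_{12}.
\end{equation}
This suffices. Indeed, by \eqref{cocycle} and \eqref{goal} the maps $\psi_i=b_i\otimes\id_Z-(j\otimes\id_Z)\phi_i$ agree in $\mathcal T_{12}$, so by Lemma \ref{patch}(ii) they come from a map $\psi$. Then $(\psi,j\otimes\id_Z)$ is an isomorphism in $\mathcal T_1$ and in $\mathcal T_2$, and Lemma \ref{patch}(i) applies.

Since $(p-1)!$ is invertible, the isomorphism $(b_i,j)$ induces a decomposition
\[Z\cong\bigoplus_{n=0}^{p-1}S^n(A)\qquad\text{in }\mathcal T_i.\]
Let $e_{i,n}=b_i^{\,p-1-n}(js)^n$. This is a map from $K$ to $Z$ of degree $4n$, with values in the $n$th summand. (The factors have even degree, so such products are commutative.) In $\mathcal T_{12}$ the map $s$ is an isomorphism, so for each $i$ the $e_{i,n}$ give an isomorphism $\bigoplus_nK[-4n]\to Z$.

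Put $m=(p-1)/2$. The Laurent polynomial $\Delta^m\theta^p$ is homogeneous in $x$ and $y$ of total degree $4m-2p=-2$. Every monomial of this degree other than $\theta$ lies in $R[x^{-1}]$ or $R[y^{-1}]$. Hence
\begin{equation}\label{hasse}
\Delta^m\theta^p=\lambda\theta+f_1-f_2,
\end{equation}
with $\lambda\in K$, and with $f_1\in R[x^{-1}]$ and $f_2\in R[y^{-1}]$ of cohomological degree $-4$.

We define $\phi_i$ on each summand. For $n\geq1$ we use the inclusion $S^n(A)\to A\otimes S^{n-1}(A)$ of symmetric tensors, so that
\[\phi_ie_{i,n}=s\otimes e_{i,n-1}.\]
On the summand $S^0(A)=K$ we wish to set
\[\phi_ie_{i,0}=\Delta^{-m}\,s\otimes(\lambda e_{i,p-2}+f_ie_{i,p-1}),\]
and we must check that the right-hand side is defined in $\mathcal T_i$. The maps $s\otimes e_{i,p-2}$ and $s\otimes e_{i,p-1}$ factor in $\mathcal T_i$ through $s^{\otimes(p-1)}$ and $s^{\otimes p}$ respectively. By \eqref{square}, these equal $\Delta^m\epsilon^{\otimes m}$ and $\Delta^m s\otimes\epsilon^{\otimes m}$. Cancelling $\Delta^m$ gives the required map, and it has degree $0$.

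To prove \eqref{goal}, consider the ring
\[\mathcal R=R[\Delta^{-1}][T_1]\big/(\Delta^mT_1^p-\lambda T_1-f_1),\]
and put $T_2=T_1-\theta$. By \eqref{hasse}, we also have $\Delta^mT_2^p=\lambda T_2+f_2$. Identify $\mathcal R$ with the $R[\Delta^{-1}]$-span of the $e_{1,n}$, by sending $T_1^{p-1-n}$ to $e_{1,n}$ for $0\leq n\leq p-1$. By \eqref{cocycle} and the binomial theorem, $T_2^{p-1-n}$ is sent to $e_{2,n}$. The formulae defining $\phi_i$ now say precisely that $\phi_ie=s\otimes T_ie$ for all $e\in\mathcal R$. Therefore $(\phi_1-\phi_2)e=\theta s\otimes e$. A map from $Z$ in $\mathcal T_{12}$ is determined by its values on the $e_{1,n}$, so \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}(ii)]
By Proposition \ref{split}, $B\otimes Z\cong(K\oplus A)\otimes Z$ stably. Hence $Z^{\otimes(n+1)}$ is stably a summand of
\[B^{\otimes n(p-1)}\otimes Z\cong(K\oplus A)^{\otimes n(p-1)}\otimes Z.\]
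As $A$ is algebraic, only finitely many indecomposable summands occur on the right as $n$ varies. So $Z$ is algebraic.

Suppose that some summand of $Z$ has dimension prime to $p$. Then $K$ is a summand of $Z\otimes Z^*$, so $j$ is a summand of the map $j\otimes\id_Z\otimes\id_{Z^*}$, which is a split monomorphism by Proposition \ref{split}. This contradicts Lemma \ref{nonsplit}. Thus every summand of $Z$ has dimension divisible by $p$.

Now invert all non-zero homogeneous elements of $R$. The modules that survive are exactly those of complexity $2$. In this category $Z\cong K^{\oplus p}$, and the endomorphism ring of $K$ is the local ring $K(z)[\gamma]/(\gamma^2)$. So each indecomposable summand $Z'$ of $Z$ becomes isomorphic to $K^{\oplus r}$ for some $r\leq p$. Taking the trace of the identity gives $r\equiv\dim Z'\equiv0\pmod p$. Consequently, in a decomposition of $Z$, exactly one indecomposable summand $Q$ has complexity $2$. It is algebraic and non-periodic, and $p\mid\dim Q$.

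The module $Z$ is defined over $\F_p$, and the argument above applies over every field of characteristic $p$. Take $Q$ over $\F_p$. Over $\overline{\F}_p$ it is a direct sum of Galois-conjugate indecomposable modules, all of complexity $2$, so there is only one of them. Hence $Q$ is absolutely indecomposable, and extending scalars to $K$ completes the proof.
\end{proof}

\end{document}
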